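\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\h}{{\mathfrak{h}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Log-concavity for irreducible modules in Springer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each nonzero cohomology group of a two-row Springer variety is an irreducible representation of the symmetric group, and this forces its even Betti numbers to be log-concave. We show that irreducibility forces log-concavity far more widely. Every irreducible lowest weight module of a rational Cherednik algebra has a log-concave Hilbert function, for any reflection group, any parameters and any ground field. Over $\C$ we prove a sharp quadratic strengthening. The same results hold for Lie algebras and superalgebras with a three-term grading. We apply them to homogeneous affine Springer fibers of all Lie types and to the modular representations attached to Springer varieties.
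\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be a partition of $n$. The Springer variety $\mathcal{S}_\lambda$ consists of the complete flags in $\C^n$ that are preserved by a nilpotent matrix of Jordan type $\lambda$. The symmetric group $S_n$ acts on its cohomology, irreducibly in the top degree \cite{Sp}. When $\lambda=(n-k,k)$ more is true: for each $i\leq k$ the group $H^{2i}(\mathcal{S}_\lambda)$ is the irreducible representation of shape $(n-i,i)$. Building on work of Khovanov \cite{K}, Russell realizes these varieties inside a product of spheres and describes all of these representations by diagrams \cite{R}.

In affine Springer theory the part of the symmetric group is played by Cherednik algebras \cite{EG}. Irreducible modules of these algebras occur in the cohomology of affine Springer fibers \cite{OY,VV}, and they encode the HOMFLY invariants of torus knots \cite{EGL,GORS}. They are graded, but their graded pieces are usually far from irreducible under the Weyl group.

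Little is known in general about the shape of the resulting sequences of dimensions. Recall that a sequence $(b_i)$ is \emph{log-concave} if $b_i^2\geq b_{i-1}b_{i+1}$ for all $i$. A nonnegative log-concave sequence without internal zeros is unimodal. Fresse, Mansour and Melnikov prove that the even Betti numbers of $\mathcal{S}_\lambda$ are unimodal for four families of partitions \cite{FMM}. Gui asks what structure is responsible for log-concavity, even for the flag variety \cite{Gui}. For Cherednik algebras the general character formula in type A is an alternating sum involving affine Kazhdan--Lusztig polynomials \cite{Ro}, which does not even display the positivity of the $b_i$. For finite-dimensional modules of real reflection groups an $\mathfrak{sl}_2$-action compares $b_i$ with $b_{i+2}$ \cite{BEG}, but not with $b_{i+1}$. The closest log-concavity theorem we know is that of Huh, Matherne, M\'esz\'aros and St.~Dizier on the irreducible polynomial representations of $GL_n(\C)$, which rests on the Hodge--Riemann relations \cite{HMMS}.

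Our main result establishes log-concavity for all rational Cherednik algebras at once. It uses no character formula and no Hodge theory.

\begin{thm}
Let $H_{t,c}(W,\h)$ be a rational Cherednik algebra over any field, with any parameters, and put $d=\dim\h$. Let $L=\bigoplus_i L_i$ be an irreducible graded module for which every $b_i=\dim L_i$ is finite.
\begin{enumerate}
\item Every subspace $U\subseteq L_i$ satisfies $b_i\dim(\h^*U)\geq b_{i+1}\dim U$.
\item The sequence $(b_i)$ is log-concave and has no internal zeros.
\item If the field is $\C$, then
$$(d-1)\,(b_i^2-b_{i-1}b_{i+1})\ \geq\ (b_i-b_{i-1})(b_{i+1}-b_i).$$
Equality holds in every degree when $L$ is an irreducible standard module.
\end{enumerate}
\end{thm}

Section 2 proves part (1) for a class of algebras that also contains enveloping algebras of Lie algebras and superalgebras with a three-term grading. The inequality in (1) is a linear form of the normalized matching property of posets \cite{Ha}. It says that a certain representation of a Kronecker quiver is semistable in the sense of King \cite{Ki}. We adapt the standard fact that a Harder--Narasimhan filtration \cite{HN} admits no first order deformations. The new point is that the Cherednik relations would produce such a deformation of any nontrivial filtration.

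Section 3 deduces parts (2) and (3). Comparisons of proportions in consecutive degrees are also used in recent log-concavity proofs of B\'ona \cite{Bo} and Li \cite{Li}, where the objects are sets and measures. For part (3) we need a result of King on Hermitian metrics, which is proved in the Appendix.

Sections 4 and 5 contain the applications. We do not settle whether the ordinary Betti numbers of $\mathcal{S}_\lambda$ are log-concave for every $\lambda$. Proposition \ref{allshapes} records what the method gives for arbitrary shapes.

\section{Extending the two-row argument}

Fix a field $\kk$ and a sign $\eps\in\{1,-1\}$. A product of subspaces always means the span of the products of their elements. Cohomology has complex coefficients.

\begin{definition}
Let $X$ be a vector space. An $X$-module is a graded vector space $M=\bigoplus_{i\in\Z}M_i$, with each $b_i=\dim M_i$ finite, together with bilinear maps $X\times M_i\to M_{i+1}$ such that $x(x'm)=\eps\,x'(xm)$ for all $x,x'\in X$ and $m\in M$. We say that $M$ expands in degree $i$ if
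$$b_i\dim XU\ \geq\ b_{i+1}\dim U\qquad\text{for every subspace }U\subseteq M_i.$$
\end{definition}

The condition is vacuous if $b_i=0$. If $b_i>0$, define the \emph{defect} of a subspace $U\subseteq M_i$ by
$$\delta(U)=\frac{b_{i+1}}{b_i}\dim U-\dim XU.$$
It takes finitely many values, and $M$ expands in degree $i$ exactly when its maximum is zero.

\begin{lemma}\label{critical}
Suppose $b_i>0$. Among the subspaces of $M_i$ of maximal defect there is one, denoted $U_i$, that contains all the others. If $XM_i=M_{i+1}$ and $U_i$ is $0$ or $M_i$, then $M$ expands in degree $i$.
\end{lemma}

\begin{proof}
For subspaces $U,U'\subseteq M_i$ we have $X(U+U')=XU+XU'$ and $X(U\cap U')\subseteq XU\cap XU'$. Hence
$$\delta(U+U')+\delta(U\cap U')\ \geq\ \delta(U)+\delta(U').$$
So the sum of two subspaces of maximal defect has maximal defect, and we take $U_i$ to be one of largest dimension. If $XM_i=M_{i+1}$ then $\delta(0)=\delta(M_i)=0$, which gives the second statement.
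\end{proof}

We call $U_i$ the \emph{critical subspace}. Being canonical, it is preserved by symmetries.

\begin{lemma}\label{symmetry}
Suppose $b_i>0$. Let $g$ be a degree preserving linear automorphism of $M$ such that conjugation by $g$ maps the space of operators given by $X$ onto itself. Then $gU_i=U_i$.
\end{lemma}

\begin{proof}
We have $X(gU_i)=g(XU_i)$. Thus $gU_i$ has the same dimension and the same defect as $U_i$.
\end{proof}

As a first example let $M_i=H^{2i}(\mathcal{S}_{n-k,k})$, let $X=M_1$ and let $\eps=1$. The cohomology ring is generated by $X$, and $S_n$ acts by ring automorphisms \cite{DP}. Each nonzero $M_i$ is irreducible (see \cite[Sections 4 and 5]{R}). By Lemmas \ref{critical} and \ref{symmetry}, $M$ expands in every degree. We will see in Proposition \ref{logconcave} that this implies log-concavity.

When the graded pieces are reducible, symmetries are not enough. The next lemma shows that the critical subspace is also preserved by operators that commute with $X$ only up to a controlled error.

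\begin{lemma}\label{rigid}
Suppose $b_i>0$. Let $\varphi$ be a degree preserving linear endomorphism of $M$ such that
$$(\varphi x-x\varphi)\,U_i\ \subseteq\ XU_i\qquad\text{for all }x\in X.$$
Then $\varphi U_i\subseteq U_i$.
\end{lemma}

\begin{proof}
Write $U=U_i$ and $V=XU$, and set
$$U^+=U+\varphi U,\qquad U^-=\{u\in U:\varphi u\in U\}.$$
Define $V^+$ and $V^-$ from $V$ in the same way. The map $U\to M_i/U$ induced by $\varphi$ has kernel $U^-$ and image $U^+/U$, and likewise for $V$. Therefore
\begin{equation}\label{halves}
\dim U^++\dim U^-=2\dim U,\qquad \dim V^++\dim V^-=2\dim V.
\end{equation}

By hypothesis $x\varphi u\equiv\varphi xu$ modulo $V$ for all $x\in X$ and $u\in U$. This shows that $x\varphi u\in V+\varphi V$, so $XU^+\subseteq V^+$. If $u\in U^-$ then $x\varphi u\in V$, so $\varphi xu\in V$. Thus $XU^-\subseteq V^-$.

Together with \eqref{halves} these inclusions give $\delta(U^+)+\delta(U^-)\geq2\delta(U)$. Since $\delta(U)$ is maximal, $U^+$ also has maximal defect. Lemma \ref{critical} now gives $U^+\subseteq U$.
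\end{proof}

Each operator shown to preserve $U_i$ enlarges the supply of allowed errors, so the lemma can be applied repeatedly. For the following algebras two rounds suffice.

\begin{definition}\label{threeterm}
A three-term algebra is a $\Z$-graded unital $\kk$-algebra $A$ generated by a unital subalgebra $K\subseteq A_0$ and subspaces $X\subseteq A_1$ and $Y\subseteq A_{-1}$ with the following properties.
\begin{enumerate}
\item $xx'=\eps\,x'x$ for all $x,x'\in X$.
\item $yx-\eps\,xy\in K$ for all $x\in X$ and $y\in Y$.
\item $K$ has a set of algebra generators, each of which is either a unit $g$ of $K$ with $gXg^{-1}=X$, or an element $a$ with $ax-xa\in X$ for all $x\in X$.
\end{enumerate}
\end{definition}

Graded $A$-modules are always assumed to have finite-dimensional graded pieces, so they are $X$-modules. A nonzero graded module is \emph{irreducible} if it has no proper nonzero graded submodule.

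Two identities will be used below. Property (3) gives $KX=XK$. Next, let $x,x'\in X$ and $y\in Y$, and put $\kappa=yx-\eps\,xy\in K$. Then $x'yx=\eps\,x'xy+x'\kappa=xx'y+x'\kappa$, that is,
\begin{equation}\label{commutator}
(x'y)\,x-x\,(x'y)=x'\kappa\ \in\ XK.
\end{equation}

\begin{lemma}\label{generate}
In a three-term algebra $A_1=XA_0$, and the algebra $A_0$ is generated by $K$ and $XY$.
\end{lemma}

\begin{proof}
Property (2) and $KX=XK$ give $YX^r\subseteq X^rY+X^{r-1}K$ for $r\geq1$. So the sum of the spaces $X^rK(YK)^s$, for $r,s\geq0$, is stable under left multiplication by $X$, $K$ and $Y$. It contains $1$ and therefore equals $A$. The space $X^rK(YK)^s$ lies in degree $r-s$. It follows that $A_1=XA_0$ and
$$A_0=\sum_{r\geq0}X^rK(YK)^r.$$

Let $B$ be the subalgebra generated by $K$ and $XY$. From $XK=KX$ and \eqref{commutator} we get $XB\subseteq BX$. Also $XKY=KXY\subseteq B$. For $r\geq1$ we conclude that
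$$X^rK(YK)^r=X^{r-1}\,(XKY)\,K(YK)^{r-1}\ \subseteq\ B\,X^{r-1}K(YK)^{r-1}.$$
By induction on $r$ every summand of $A_0$ lies in $B$.
\end{proof}

\begin{theorem}\label{expand}
An irreducible graded module of a three-term algebra expands in every degree.
\end{theorem}

\begin{proof}
Let $M$ be the module and suppose $b_i>0$. If $U\subseteq M_i$ is nonzero then $AU=M$, so $A_0U=M_i$. Thus $M_i$ is an irreducible $A_0$-module. Moreover $M_{i+1}=A_1M_i=XM_i$ by Lemma \ref{generate}. By Lemma \ref{critical} it suffices to show that $U_i$ is stable under $A_0$.

Consider first the generators of $K$ in Definition \ref{threeterm}(3). The units $g$ preserve $U_i$ by Lemma \ref{symmetry}, and the elements $a$ preserve $U_i$ by Lemma \ref{rigid}. Hence $KU_i=U_i$.

Now take $\varphi=x'y$ with $x'\in X$ and $y\in Y$. By \eqref{commutator} and the previous paragraph,
$$(\varphi x-x\varphi)\,U_i\ \subseteq\ XKU_i=XU_i\qquad\text{for all }x\in X.$$
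Lemma \ref{rigid} applies again, so $XY$ preserves $U_i$. Lemma \ref{generate} finishes the proof.
\end{proof}

\section{Growth of the graded pieces}

We now turn expansion into inequalities among three consecutive dimensions. The arguments use only the $X$-module structure.

\subsection{Log-concavity over any field}

\begin{proposition}\label{logconcave}
Let $M$ be an $X$-module with $b_{i-1}>0$. If $M$ expands in degree $i-1$ and $XM_i=M_{i+1}$, then $b_i^2\geq b_{i-1}b_{i+1}$.
\end{proposition}

\begin{proof}
Put $\theta=b_i/b_{i-1}$ and choose $x_1,\dots,x_m\in X$ with $M_{i+1}=\sum_jx_jM_i$. For $0\leq j\leq m$ set
$$P_j=x_1M_{i-1}+\dots+x_jM_{i-1},\qquad Q_j=x_1M_i+\dots+x_jM_i.$$
Since the operators commute up to sign, $XP_j\subseteq Q_j$.

Fix $j\geq1$. Multiplication by $x_j$ induces surjections $M_{i-1}\to P_j/P_{j-1}$ and $M_i\to Q_j/Q_{j-1}$. Call their kernels $U$ and $V$. Then $x_jXU=Xx_jU\subseteq XP_{j-1}\subseteq Q_{j-1}$, so $XU\subseteq V$. Expansion gives $\dim V\geq\theta\dim U$, and hence
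$$\dim Q_j/Q_{j-1}=b_i-\dim V\ \leq\ \theta\,(b_{i-1}-\dim U)=\theta\dim P_j/P_{j-1}.$$
Summing over $j$ yields $b_{i+1}\leq\theta\dim P_m\leq\theta\,b_i$.
\end{proof}

\subsection{A convenient choice of metrics}

Over $\C$ expansion has an analytic consequence. The following is a special case of results in \cite{Ki}. A proof is given in the Appendix.

\begin{proposition}[{\bf King}]\label{king}
Let $V$ and $V'$ be nonzero finite-dimensional complex vector spaces, and put $\theta=\dim V'/\dim V$. Let $R_1,\dots,R_d:V\to V'$ be linear maps such that $\dim\sum_rR_rU\geq\theta\dim U$ for every subspace $U\subseteq V$. Then for every $\eta>0$ there are Hermitian inner products on $V$ and $V'$ for which, in operator norm,
$$\Big\|\sum_rR_r^*R_r-\theta\Big\|<\eta\qquad\text{and}\qquad\Big\|\sum_rR_rR_r^*-1\Big\|<\eta.$$
\end{proposition}

Applying this in two consecutive degrees puts two unrelated inner products on the middle space. We will see that there is no need to compare them.

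\subsection{Building a sharp inequality}

\begin{proposition}\label{sharp}
Let $\kk=\C$ and let $d=\dim X$ be finite. Suppose that an $X$-module $M$ expands in degrees $i-1$ and $i$, and that $b_{i-1},b_i,b_{i+1}$ are positive. Then
\begin{equation}\label{quadratic}
d\,b_i^2\ \geq\ b_i\,(b_{i-1}+b_{i+1})+(d-2\eps)\,b_{i-1}b_{i+1}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha=b_i/b_{i-1}$ and $\beta=b_{i+1}/b_i$. Fix a basis $x_1,\dots,x_d$ of $X$ and a number $0<\eta<1$. Let $M_i'$ and $M_i''$ be two copies of $M_i$, and let
$$R_r:M_{i-1}\to M_i',\qquad S_r:M_i''\to M_{i+1}$$
be the maps given by $x_r$. By Proposition \ref{king} there are inner products on these four spaces such that
\begin{equation}\label{four}
\sum_rR_r^*R_r\approx\alpha,\qquad\sum_rR_rR_r^*\approx1,\qquad\sum_rS_r^*S_r\approx\beta,\qquad\sum_rS_rS_r^*\approx1.
\end{equation}
Here and below $\approx$ means that the difference has norm at most $C\eta$, where $C$ depends only on $\alpha$ and $\beta$.

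Give $\mathcal{H}=\operatorname{Hom}(M_i',M_i'')$ the inner product $\langle f,f'\rangle=\tr(f^*f')$. Let $T\in\mathcal{H}$ be the positive multiple of the identity map of $M_i$ that satisfies $\langle T,T\rangle=1$. The relation $x_rx_s=\eps\,x_sx_r$ reads
\begin{equation}\label{swap}
S_rTR_s=\eps\,S_sTR_r.
\end{equation}
For endomorphisms $P$ of $M_i''$ and $Q$ of $M_i'$ we have $|\tr(T^*PTQ)|\leq\|P\|\,\|Q\|$. So if $P$ and $Q$ are close to scalars, then $\tr(T^*PTQ)$ is close to the product of those scalars, with an error bound that does not depend on $T$.

Define three vectors in the orthogonal direct sum of $d^2$ copies of $\mathcal{H}$ by
$$E_{rs}=\delta_{rs}T,\qquad F_{rs}=S_r^*S_sT,\qquad G_{rs}=TR_sR_r^*\qquad(1\leq r,s\leq d),$$
where $\delta_{rs}$ is the Kronecker symbol. We have $\langle E,E\rangle=d$, and \eqref{four} gives
\begin{align*}
\langle E,F\rangle&=\tr\Big(T^*\sum_rS_r^*S_r\,T\Big)\approx\beta,\\
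\langle E,G\rangle&=\tr\Big(T^*T\sum_rR_rR_r^*\Big)\approx1,\\
\langle F,F\rangle&=\tr\Big(T^*\sum_sS_s^*\Big(\sum_rS_rS_r^*\Big)S_s\,T\Big)\approx\beta,\\
\langle G,G\rangle&=\tr\Big(T^*T\sum_sR_s\Big(\sum_rR_r^*R_r\Big)R_s^*\Big)\approx\alpha.
\end{align*}
For the remaining inner product we use \eqref{swap}:
$$\langle F,G\rangle=\sum_{r,s}\tr\big(T^*S_s^*\,S_rTR_s\,R_r^*\big)=\eps\sum_{r,s}\tr\big(T^*S_s^*S_s\,T\,R_rR_r^*\big)\approx\eps\beta.$$

The Gram determinant of $E,F,G$ is nonnegative. Letting $\eta$ tend to zero we obtain
$$0\ \leq\ \det\begin{pmatrix}d&\beta&1\\ \beta&\beta&\eps\beta\\ 1&\eps\beta&\alpha\end{pmatrix}=\beta\,\big(d\alpha-\alpha\beta-1-(d-2\eps)\beta\big).$$
Multiplying by $b_{i-1}b_i/\beta$ gives \eqref{quadratic}.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be an irreducible graded module of a three-term algebra. The sequence $b_i=\dim M_i$ is log-concave and has no internal zeros. If $\kk=\C$ and $d=\dim X$ is finite, then \eqref{quadratic} holds for every $i$.
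\end{theorem}

\begin{proof}
If $b_i=0$ then $\bigoplus_{j>i}M_j$ is stable under $X$, $K$ and $Y$, so it is $0$ or $M$. Thus there are no internal zeros. In particular $b_i=0$ implies $b_{i-1}b_{i+1}=0$, and both inequalities are then trivial.

Assume $b_i>0$. By Theorem \ref{expand} the module expands in every degree, and taking $U=M_i$ shows that $XM_i=M_{i+1}$. If $b_{i-1}b_{i+1}>0$ we apply Propositions \ref{logconcave} and \ref{sharp}. Otherwise log-concavity at $i$ is clear, and \eqref{quadratic} reduces to $b_{i+1}\leq d\,b_i$ or to $b_{i-1}\leq d\,b_i$. The first follows from $XM_i=M_{i+1}$. For the second, expansion in degree $i-1$ shows that $X$ kills no nonzero subspace of $M_{i-1}$. So a basis of $X$ embeds $M_{i-1}$ in $M_i^{\oplus d}$.
\end{proof}

Inequality \eqref{quadratic} is sharp for both signs. Direct substitution gives equality for all $i$ when $\eps=1$ and $b_i=\binom{d+i-1}{i}$, and when $\eps=-1$ and $b_i=\binom di$. These are the Hilbert functions of the symmetric and exterior algebras of $X$, which are irreducible modules of the Weyl and Clifford algebras.

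\begin{corollary}\label{strict}
In Theorem \ref{main} let $\kk=\C$, let $d$ be finite and let $b_i>0$. Then $b_i^2>b_{i-1}b_{i+1}$ unless $\eps=1$ and $b_{i-1}=b_i=b_{i+1}$.
\end{corollary}

\begin{proof}
Inequality \eqref{quadratic} can be rewritten as
\begin{equation}\label{rewritten}
(d-1)(b_i^2-b_{i-1}b_{i+1})\ \geq\ (b_i-b_{i-1})(b_{i+1}-b_i)+2(1-\eps)\,b_{i-1}b_{i+1}.
\end{equation}
If $b_i^2=b_{i-1}b_{i+1}$, the three numbers form a geometric progression with some ratio $\rho>0$. The left side is then zero, and the right side is $b_i^2\big((\rho-1)^2/\rho+2(1-\eps)\big)$. This forces $\rho=1$ and $\eps=1$.
\end{proof}

\section{Cherednik algebras and Lie superalgebras}

Let $\h$ be a $\kk$-vector space of dimension $d$, and let $W\subset GL(\h)$ be a finite group generated by reflections. For each reflection $s$ fix nonzero vectors $\alpha_s\in(1-s)\h^*$ and $\alpha_s^\vee\in(1-s)\h$. The \emph{rational Cherednik algebra} $H_{t,c}(W,\h)$ is the quotient of $T(\h\oplus\h^*)\rtimes W$ by the relations
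$$[x,x']=[y,y']=0,\qquad[y,x]=t\,\langle x,y\rangle-\sum_sc_s\,\langle\alpha_s,y\rangle\langle x,\alpha_s^\vee\rangle\,s$$
for $x,x'\in\h^*$ and $y,y'\in\h$ \cite{EG}. Here $t$ and the $c_s$ are scalars such that $s\mapsto c_s\,\alpha_s\otimes\alpha_s^\vee$ is $W$-equivariant. Over $\C$ we normalize $\langle\alpha_s,\alpha_s^\vee\rangle=2$. The grading places $\h^*$, $W$ and $\h$ in degrees $1$, $0$ and $-1$.

Each irreducible representation $\tau$ of $W$ gives a standard module $S(\h^*)\otimes\tau$, which has a unique irreducible graded quotient $L_{t,c}(\tau)$. Over $\C$ these quotients are the simple objects of category $\mathcal{O}$ when $t=1$ \cite{GGOR}, and the simple modules of the restricted Cherednik algebra when $t=0$ \cite{Go}. See \cite{BC} for positive characteristic.

\begin{proof}[{\bf Proof of the Theorem in the Introduction}]
Take $\eps=1$, $X=\h^*$, $Y=\h$ and $K=\kk W$. The defining relations give properties (1) and (2) of Definition \ref{threeterm}, and the elements of $W$ are units that normalize $X$. So part (1) is Theorem \ref{expand}. Parts (2) and (3) follow from Theorem \ref{main} and the form \eqref{rewritten} of its inequality. A standard module has $b_i=\binom{d+i-1}{i}\dim\tau$, which gives equality.
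\end{proof}

\begin{corollary}
Every $L_{t,c}(\tau)$ has a log-concave Hilbert function. In particular every finite-dimensional one has a unimodal Hilbert function. Over $\C$ the inequality $b_i^2\geq b_{i-1}b_{i+1}$ is strict whenever $b_i>0$ and the three terms are not all equal.
\end{corollary}

The statement concerns the whole module and does not pass to isotypic components. For example $L_{1,0}(\mathrm{triv})=\C[x_1,\dots,x_n]$ for $S_n$ acting on $\C^n$. When $n\geq2$ the Hilbert function of its invariants begins $1,1,2$.

The second family of examples comes from Lie theory.

\begin{theorem}\label{lie}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be finite-dimensional, and put $d=\dim\g_1$. Suppose either that $\g$ is a graded Lie algebra and $\eps=1$, or that $\g$ is a graded Lie superalgebra with even part $\g_0$ and $\eps=-1$. Then every irreducible graded $\g$-module with finite-dimensional graded pieces has a log-concave Hilbert function without internal zeros. Over $\C$ it satisfies \eqref{quadratic}.
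\end{theorem}

\begin{proof}
The enveloping algebra is a three-term algebra with $X=\g_1$, $Y=\g_{-1}$ and $K=U(\g_0)$. Indeed $[\g_1,\g_1]=0$, $[\g_{-1},\g_1]\subseteq\g_0$ and $[\g_0,\g_1]\subseteq\g_1$. Apply Theorem \ref{main}.
\end{proof}

Two cases are closely tied to two-row Springer varieties, since Brundan and Stroppel describe them by generalizations of Khovanov's arc algebra \cite{BS3,BS4}. They are the simple modules in category $\mathcal{O}$ for a maximal parabolic subalgebra of $\gl_{a+b}(\C)$, and the finite-dimensional simple modules of $\gl(a|b)$. In both cases the eigenspaces of the block matrix $\operatorname{diag}(I_a,0)$ provide a grading with finite-dimensional pieces, and Theorem \ref{lie} applies with $d=ab$. For finite-dimensional modules of $\gl_{a+b}(\C)$ the log-concavity statement can also be deduced from \cite{HMMS} by identifying variables as in \cite{BLP}.

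\section{Springer varieties}

\subsection{Affine Springer fibers}

Let $G$ be a split, simply connected, almost simple group. Let $\mathrm{Sp}_\gamma$ be the affine Springer fiber, in the affine flag variety of $G$, of a regular semisimple homogeneous elliptic element $\gamma$ of positive slope. It carries an action of $\C^*$. Let $\mathbf{H}_\gamma$ be its equivariant cohomology with the equivariant parameter set to $1$. Let $\mathbf{H}_\gamma^{\mathrm{inv}}$ be the subspace fixed by the finite symmetry group of $\gamma$ and by the monodromy braid group, denoted $S_a$ and $B_a$ in \cite{OY}.

\begin{proposition}[{\bf Oblomkov--Yun} \cite{OY}]
The associated graded space of $\mathbf{H}_\gamma^{\mathrm{inv}}$ for the perverse filtration is a graded module for a rational Cherednik algebra of the Weyl group of $G$. Up to a shift of degree it is the irreducible module $L_{1,c}(\mathrm{triv})$, where $c$ is determined by the slope.
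\end{proposition}

\begin{corollary}
In every Lie type the perverse Betti numbers $p_i=\dim\operatorname{Gr}^P_i\mathbf{H}_\gamma^{\mathrm{inv}}$ are log-concave and unimodal. If $d$ is the rank of $G$, then
$$(d-1)(p_i^2-p_{i-1}p_{i+1})\ \geq\ (p_i-p_{i-1})(p_{i+1}-p_i).$$
\end{corollary}

\subsection{Modular representations}

Let $\kk$ be algebraically closed of characteristic $p>0$. Let $e\in\gl_n(\kk)$ be a nilpotent matrix of Jordan type $\lambda$, and put $\chi(z)=\tr(ez)$. The reduced enveloping algebra $U_\chi$ is the quotient of $U(\gl_n)$ by the elements $z^p-z^{[p]}-\chi(z)^p$, where $z$ runs over the matrix units. For $p>n$ its simple modules with a fixed regular central character give a basis of the Grothendieck group of coherent sheaves on $\mathcal{S}_\lambda$ \cite{BMR}.

Divide the Jordan blocks of $e$ into two groups, of total sizes $a$ and $b$. This gives a three-term grading of $\gl_n$ with $\g_0=\gl_a\oplus\gl_b$ and $e\in\g_0$.

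\begin{corollary}
For every $p$, every $\lambda$ and every such division, each simple $U_\chi$-module admits a compatible grading, and its Hilbert function is log-concave without internal zeros.
\end{corollary}

\begin{proof}
For a matrix unit $z\in\g_{\pm1}$ we have $z^{[p]}=0$ and $\chi(z)=0$. So the defining relations are homogeneous and $U_\chi$ is a finite-dimensional graded algebra. Simple modules of such an algebra admit gradings \cite{GG}. Apply Theorem \ref{lie}.
\end{proof}

\subsection{Cohomology of $\mathcal{S}_\lambda$}

We begin with the flag variety, which is the Springer variety of the zero matrix. Its Poincar\'e polynomial is a product of log-concave polynomials, so log-concavity is classical. The next result gives a structural reason for it, as sought in \cite{Gui}.

\begin{proposition}\label{coinvariant}
The coinvariant algebra $\mathcal{C}$ of a finite complex reflection group $W\subset GL(\h)$ is an irreducible graded module of a three-term algebra in which $X$ acts by multiplication by linear forms.
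\end{proposition}

\begin{proof}
For a reflection $s$ put $\partial_sf=(f-sf)/\alpha_s$. This operator is linear over the invariant polynomials, so it acts on $\mathcal{C}$. For $x\in\h^*$ we have $\partial_s(xf)-x\,\partial_sf=(\partial_sx)\,sf$, and $\partial_sx$ is a scalar. Hence $\h^*$, $W$ and the $\partial_s$ generate a three-term algebra of operators on $\mathcal{C}$.

Suppose a homogeneous $f\in\mathcal{C}$ of positive degree is killed by every $\partial_s$. Then $sf=f-\alpha_s\partial_sf=f$ for all $s$, so $f$ is invariant and therefore zero. It follows that every nonzero graded submodule contains $1$ and equals $\mathcal{C}$.
\end{proof}

Recall that $H^*(\mathcal{S}_\lambda)$ is an $S_n$-equivariant quotient of the cohomology of the flag variety $\mathcal{F}_n$. In particular it is generated by the first Chern classes $x_1,\dots,x_n$ of the tautological line bundles \cite{DP}. If $\lambda=(k^\ell)$ is a rectangle, we write $\C^n=\C^\ell\otimes\C^k$ with the nilpotent matrix acting on the second factor. Then $GL_\ell$ acts on $\mathcal{S}_\lambda$.

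\begin{proposition}
Let $\lambda=(k^\ell)$ with $k\geq2$. The numbers $b_i=\dim H^{2i}_{GL_\ell}(\mathcal{S}_\lambda)$ are log-concave, and they satisfy \eqref{quadratic} with $d=n$ and $\eps=1$.
\end{proposition}

\begin{proof}
The fixed points of the diagonal torus are indexed by the words $w$ of length $n$ in which each of the letters $1,\dots,\ell$ occurs $k$ times. Since there is no odd cohomology, restriction to them embeds $H^*_{GL_\ell}(\mathcal{S}_\lambda)$ in $\bigoplus_w\C[t_1,\dots,t_\ell]$. It sends $x_j$ to $(t_{w(j)})_w$. By the Leray--Hirsch theorem the ring is generated by the $x_j$ and the symmetric polynomials in $t_1,\dots,t_\ell$. The latter are redundant because $\sum_jx_j^m=k\sum_at_a^m$.

So $H^*_{GL_\ell}(\mathcal{S}_\lambda)$ is the coordinate ring of the set of points of $\C^n$ whose coordinates can be split into $\ell$ groups of $k$ equal numbers. By \cite[Section 5]{ES} this coordinate ring is the irreducible module $L_{1,1/k}(\mathrm{triv})$ for $S_n$ acting on $\C^n$. Apply Theorem \ref{main}.
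\end{proof}

For the ordinary cohomology of a general $\mathcal{S}_\lambda$ we know of no operators that play the role of $Y$, and we obtain only the following.

\begin{proposition}\label{allshapes}
Let $\lambda$ be any partition of $n$. Put $D=\dim\mathcal{S}_\lambda$ and $h_i=\dim H^{2i}(\mathcal{S}_\lambda)$.
\begin{enumerate}
\item The ratio $h_i/\dim H^{2i}(\mathcal{F}_n)$ is weakly decreasing for $0\leq i\leq\binom n2$.
\item $h_{D-1}^2\geq h_{D-2}\,h_D$.
\item For $0\leq i<D$, suppose that every $S_n$-subrepresentation $U\subseteq H^{2i}(\mathcal{S}_\lambda)$ satisfies $h_i\dim\big(\sum_jx_jU\big)\geq h_{i+1}\dim U$. Then $h_{i+1}^2\geq h_ih_{i+2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal{C}_i=H^{2i}(\mathcal{F}_n)$, and let $I\subseteq\mathcal{C}$ be the kernel of restriction to $\mathcal{S}_\lambda$. By Proposition \ref{coinvariant} and Theorem \ref{expand}, $\mathcal{C}$ expands in every degree. Since $XI_i\subseteq I_{i+1}$, the ratio $\dim I_i/\dim\mathcal{C}_i$ is weakly increasing. This proves (1).

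For (2) let $M_i$ be the dual of $H^{2(D-i)}(\mathcal{S}_\lambda)$, with the $x_j$ acting by their transposes. This module is generated by $M_0$ \cite{BG}, and $M_0$ is an irreducible representation of $S_n$. So $M$ expands in degree $0$ by Lemmas \ref{critical} and \ref{symmetry}, and Proposition \ref{logconcave} applies.

In (3) the critical subspace of $H^{2i}(\mathcal{S}_\lambda)$ is a subrepresentation by Lemma \ref{symmetry}. The hypothesis says that its defect is at most zero. Hence the cohomology expands in degree $i$, and Proposition \ref{logconcave} applies again.
\end{proof}

\section{Appendix}

Proposition \ref{king} was quoted in Section 3. Here is the standard argument, which uses only the Hilbert--Mumford criterion.

\begin{proof}[{\bf Proof of Proposition \ref{king}}]
The group $SL(V)\times SL(V')$ acts on $d$-tuples of linear maps by $(g,g')\cdot R_r=g'R_rg^{-1}$. We first show that the orbit closure of $R=(R_1,\dots,R_d)$ does not contain zero.

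Suppose that it does. By the Hilbert--Mumford criterion some one-parameter subgroup drives $R$ to zero. Its weights on $V$ and on $V'$ are integers, and on each space their average is zero. Write $V_{\geq m}$ and $V'_{\geq m}$ for the sums of the weight spaces of weight at least $m$. Then $R_rV_{\geq m}\subseteq V'_{\geq m+1}$ for all $r$ and $m$, so the hypothesis gives
$$\frac{\dim V'_{\geq m+1}}{\dim V'}\ \geq\ \frac{\dim V_{\geq m}}{\dim V}.$$
Choose an integer $N$ such that all weights exceed $-N$, and sum over $m>-N$. A weight $\omega$ is counted $\omega+N-1$ times on the left and $\omega+N$ times on the right. We get $N-1\geq N$, a contradiction.

Now fix any Hermitian inner products on $V$ and $V'$. Choose a point $P$ of the orbit closure at which $\mu=\sum_r\tr(P_r^*P_r)$ is smallest. We have just shown that $\mu>0$. The orbit closure is stable under the group, so we may differentiate along the one-parameter groups generated by traceless Hermitian operators. This shows that $\sum_rP_r^*P_r$ and $\sum_rP_rP_r^*$ are orthogonal to all such operators. They are therefore the scalars $\mu/\dim V$ and $\mu/\dim V'$. After multiplying the inner product on $V'$ by a positive constant, these scalars become $\theta$ and $1$.

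Any point $(g,g')\cdot R$ close enough to $P$ satisfies the two required estimates. Pulling back the inner products by $g$ and $g'$ gives the same estimates for $R$.
\end{proof}

\begin{thebibliography}{HMMS}

\bibitem[BC]{BC} M. Balagovi\'c and H. Chen, \emph{Representations of rational Cherednik algebras in positive characteristic}, J. Pure Appl. Algebra 217 (2013).

\bibitem[BEG]{BEG} Y. Berest, P. Etingof and V. Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. (2003).

\bibitem[BG]{BG} N. Bergeron and A. M. Garsia, \emph{On certain spaces of harmonic polynomials}, Contemp. Math. 138 (1992).

\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008).

\bibitem[Bo]{Bo} M. B\'ona, \emph{An elementary proof of log-concavity for parking functions}, arXiv:2612.42426.

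\bibitem[BLP]{BLP} P. Br\"and\'en, J. Leake and I. Pak, \emph{Lower bounds for contingency tables via Lorentzian polynomials}, Israel J. Math. 253 (2023).

\bibitem[BS1]{BS3} J. Brundan and C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra III: category $\mathcal{O}$}, Represent. Theory 15 (2011).

\bibitem[BS2]{BS4} J. Brundan and C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. 14 (2012).

\bibitem[DP]{DP} C. De Concini and C. Procesi, \emph{Symmetric functions, conjugacy classes and the flag variety}, Invent. Math. 64 (1981).

\bibitem[EG]{EG} P. Etingof and V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).

\bibitem[EGL]{EGL} P. Etingof, E. Gorsky and I. Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. 277 (2015).

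\bibitem[ES]{ES} P. Etingof and E. Stoica, \emph{Unitary representations of rational Cherednik algebras}, with an appendix by S. Griffeth, Represent. Theory 13 (2009).

\bibitem[FMM]{FMM} L. Fresse, R. Mansour and A. Melnikov, \emph{Unimodality of the distribution of Betti numbers for some Springer fibers}, J. Algebra 391 (2013), 284--304.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam and R. Rouquier, \emph{On the category $\mathcal{O}$ for rational Cherednik algebras}, Invent. Math. 154 (2003).

\bibitem[Go]{Go} I. Gordon, \emph{Baby Verma modules for rational Cherednik algebras}, Bull. London Math. Soc. 35 (2003).

\bibitem[GG]{GG} R. Gordon and E. L. Green, \emph{Graded Artin algebras}, J. Algebra 76 (1982).

\bibitem[GORS]{GORS} E. Gorsky, A. Oblomkov, J. Rasmussen and V. Shende, \emph{Torus knots and the rational DAHA}, Duke Math. J. 163 (2014).

\bibitem[Gui]{Gui} T. Gui, \emph{On the equivariant log-concavity for the cohomology of the flag varieties}, arXiv:2205.05408.

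\bibitem[HN]{HN} G. Harder and M. S. Narasimhan, \emph{On the cohomology groups of moduli spaces of vector bundles on curves}, Math. Ann. 212 (1975).

\bibitem[Ha]{Ha} L. H. Harper, \emph{The morphology of partially ordered sets}, J. Combin. Theory Ser. A 17 (1974).

\bibitem[HMMS]{HMMS} J. Huh, J. P. Matherne, K. M\'esz\'aros and A. St.~Dizier, \emph{Logarithmic concavity of Schur and related polynomials}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[K]{K} M. Khovanov, \emph{Crossingless matchings and the cohomology of $(n,n)$ Springer varieties}, Commun. Contemp. Math. 6 (2004).

\bibitem[Ki]{Ki} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford 45 (1994).

\bibitem[Li]{Li} Y. Li, \emph{Log-concavity of longest increasing subsequence}, arXiv:2610.36483.

\bibitem[OY]{OY} A. Oblomkov and Z. Yun, \emph{Geometric representations of graded and rational Cherednik algebras}, Adv. Math. 292 (2016).

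\bibitem[Ro]{Ro} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. 8 (2008).

\bibitem[R]{R} H. M. Russell, \emph{A topological construction for all two-row Springer varieties}, Pacific J. Math. 253 (2011), arXiv:1007.0611.

\bibitem[Sp]{Sp} T. A. Springer, \emph{A construction of representations of Weyl groups}, Invent. Math. 44 (1978).

\bibitem[VV]{VV} M. Varagnolo and E. Vasserot, \emph{Finite-dimensional representations of DAHA and affine Springer fibers: the spherical case}, Duke Math. J. 147 (2009).

\end{thebibliography}

\end{document}
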